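\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\crit}{Crit}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\T{\mathbb T}\def\LL{\mathbb L}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cS{\mathcal S}

\title[Cone-length, critical points and Diophantine equations]{Cone-length, critical points\\ and Diophantine equations}
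\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cone-length of a space equals its Lusternik--Schnirelmann category or exceeds it by one. Lemaire and Sigrist conjectured that equality holds for rational spaces. Dupont, and then Parent and Tanr\'e, gave counterexamples. We show that choosing between the two values is as hard as solving arbitrary polynomial equations. Given $k\geq3$ and a polynomial system $\cS$ over $\Z$, we construct a simply connected finite complex of category $k$ whose cone-length over $R$ is $k$ exactly when $\cS$ has a solution in $R$. Here $R$ is any subring of $\Q$ or any field of characteristic zero. We also construct a simply connected closed manifold of category $4$ which carries a smooth function with five critical points exactly when $\cS$ has an integer solution. Thus neither the cone-length of a simply connected finite complex, nor the least number of critical points on a simply connected closed manifold, is computable.
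\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

\begin{quote}
We recall three invariants and what is known about the gaps between them; a general reference is \cite{CLOT}. We then state our results and indicate the earlier ideas on which they rest.
\end{quote}

\begin{definition}
Let $X$ be a connected CW complex. Its \emph{LS-category}, $\cat X$, is the least $k$ such that $X$ is a union of $k+1$ open sets with null-homotopic inclusions. Its \emph{cone-length}, $\cl X$, is the least $k$ such that $X$ can be built from a point, up to homotopy, by $k$ successive attachments of a cone. For a closed connected smooth manifold $M$, we write $\crit M$ for the least number of critical points, degenerate or not, of a smooth function on $M$.
\end{definition}

Cone-length is also known as strong category. The basic inequalities are
\begin{equation}\label{eq:basic}
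\cat X\leq\cl X\leq\cat X+1,\qquad \cat M+1\leq\crit M .
\end{equation}
One would like to know when the lower bounds given by the category are attained.

By a \emph{coefficient ring} we mean a subring of $\Q$ or a field of characteristic zero. Let $X$ be simply connected. If $R\subset\Q$, we write $\cl_RX$ for the cone-length of the localization $X_R$, so that $\cl_\Z X=\cl X$. If $R$ is a field, $\cl_RX$ is the least $k$ such that the Quillen model of $X$, tensored with $R$, is quasi-isomorphic to a free differential graded Lie algebra
\[
(\LL(W_{(1)}\oplus\dots\oplus W_{(k)}),\partial),\qquad \partial W_{(i)}\subset\LL(W_{(1)}\oplus\dots\oplus W_{(i-1)}).
\]
For $R=\Q$ the two definitions agree \cite{LS,Co1}.

Lemaire and Sigrist \cite{LS} conjectured that $\cl X_\Q=\cat X_\Q$. This is true in category $1$, and in category $2$ by a theorem of F\'elix and Thomas \cite{FT}. Dupont \cite{Du} found a counterexample of category $3$, and Parent and Tanr\'e \cite{PT} found one in every category $k\geq3$. Integral examples based on torsion are due to Stanley \cite{St}. These works leave open the problem of recognizing the spaces for which equality holds. A theorem of Hess \cite{He} reduces rational category to a linear problem about modules, and one might hope for a similar criterion for cone-length. Our first theorem shows that every system of polynomial equations occurs as the obstruction.

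\begin{main}\label{thm:A}
Let $k\geq3$. There is an algorithm which assigns to each finite system $\cS$ of polynomial equations over $\Z$ a simply connected finite complex $X_\cS$, of dimension depending only on $k$, such that $\cat X_\cS=\cat(X_\cS)_\Q=k$ and, for every coefficient ring $R$,
\[
\cl_RX_\cS=\begin{cases}k&\text{if $\cS$ has a solution in $R$,}\\ k+1&\text{otherwise.}\end{cases}
\]
\end{main}

The equation $1=0$ gives back the main theorem of \cite{PT}.

Our second theorem concerns the original problem of Lusternik and Schnirelmann. On a simply connected closed manifold of dimension at least $6$, the least number of critical points of a \emph{Morse} function can be read off from the homology, by a theorem of Smale \cite{Sm}. Even the diffeomorphism problem for these manifolds is decidable \cite{NW}. The situation changes when degenerate critical points are allowed.

\begin{main}\label{thm:B}
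Let $n\geq7201$. There is an algorithm which assigns to each finite system $\cS$ of polynomial equations over $\Z$ a simply connected closed smooth hypersurface $M_\cS\subset\mathbb R^{n+1}$ with $\cat M_\cS=4$, such that $\crit M_\cS=5$ if $\cS$ has a solution in $\Z$, and $\crit M_\cS\geq6$ otherwise.
\end{main}

We have not tried to optimize the bound on $n$. Complexes are given by triangulations, and hypersurfaces by triangulations in Euclidean space, with the induced smoothing.

\begin{corollary}\label{cor}
Let $k\geq3$ and $n\geq7201$.
\begin{enumerate}[1)]
\item No algorithm computes $\crit M$ for simply connected closed $n$-manifolds.
\item No algorithm decides whether a simply connected finite complex of category $k$ has cone-length $k$.
\item An algorithm deciding whether $\cl X_\Q=\cat X_\Q$, for simply connected finite complexes $X$, would solve Hilbert's tenth problem over $\Q$.
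\item Cone-length can decrease under an extension of the ground field.
\item Cone-length is not an invariant of the Mislin genus. There are simply connected finite complexes $X$, $X'$ with $X_{(p)}\simeq X'_{(p)}$ for every prime $p$, but $\cl X=k+1$ and $\cl X'=k$.
\end{enumerate}
\end{corollary}

A negative solution of Hilbert's tenth problem over $\Q$ is given in the recent preprint \cite{OAI}. With it, 3) says that the Lemaire--Sigrist equality is undecidable. Nothing else here depends on that preprint.

\medskip
The top cells of $X_\cS$ are attached by a bilinear version of the class used in \cite{Du,PT}, and we bound the category as they do, by adding a sphere. \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW} encoded quadratic equations by Whitehead products in the extension problem. Earlier uses of Diophantine equations in topology are \cite{An,NW}. Nilpotent cochain models of cone decompositions go back to Cornea \cite{Co1}, and the use of associative models for category to Halperin and Lemaire \cite{HL}. Cornea \cite{Co2} also related cone decompositions to functions on thickenings. The merging of critical points is due to Takens \cite{Ta}. The main new steps are Proposition~\ref{prop:lower}, which extracts a solution of $\cS$ from any short model, and Proposition~\ref{prop:five}, which constructs functions on closed manifolds.

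Section~\ref{sec:models} presents the algebraic models. Sections~\ref{sec:pairing} and~\ref{sec:construction} construct $X_\cS$ and bound its cone-length from above, and Section~\ref{sec:lower} gives the lower bound. The Main Theorems are proved in Sections~\ref{sec:cl} and~\ref{sec:crit}.

\medskip
{\sc Notation:} $R$ is a coefficient ring. A dga is a unital associative $\Z$-graded differential $R$-algebra. A \emph{model} of an augmented dga is one joined to it by a chain of augmented quasi-isomorphisms. We write $\T(V)$ for a tensor algebra. Its chosen generators are \emph{letters}, and their products are \emph{words}. The cells of $X_\cS$ are listed in Remark~\ref{rem:recap}.

\section{Cochain models of spaces}\label{sec:models}

\begin{quote}
A short cone decomposition, or a function with few critical points, yields a short model of the cochain algebra. In such a model the longest cup products can be removed.
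\end{quote}

\begin{definition}
An augmented dga $\cA$ has \emph{length $k$} if it has a differential ideal $J$ such that $\cA/J$ is concentrated in degree $0$, $J^{k+1}=0$, and $\cA$ acts on $J^k$, on each side, through a homomorphism of graded algebras $\cA\to R$. Here $J^0=\cA$.
\end{definition}

The algebra $R$ has length $0$, and length $k$ implies length $k+1$.

\begin{lemma}\label{lem:glue}
Let $\cA\to\cB\to\cC$ and $\cA\to\cD\to\cC$ form a commutative, homotopy cartesian square of dga's. Suppose that $\cA\to\cB$ is augmented and that $R\to\cD$ is a quasi-isomorphism. If $\cB$ has a model of length $k-1$, then $\cA$ has a model of length $k$.
\end{lemma}

\begin{proof}
For any differential $(\cB,\cD)$-bimodule $\cC$ with a cocycle $e\in\cC^0$, define a dga $\Delta(\cB,\cC,\cD)=\cB\oplus\cC[-1]\oplus\cD$, augmented through $\cB$, by
\begin{align*}
(b,z,u)(b',z',u')&=(bb',\,(-1)^{|b|}bz'+zu',\,uu'),\\
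d(b,z,u)&=(db,\,be-eu-dz,\,du).
\end{align*}
This construction preserves quasi-isomorphisms. Taking $e=1$, the hypotheses give quasi-isomorphisms $\cA\to\Delta(\cB,\cC,\cD)\leftarrow\Delta(\cB,\cC,R)$.

Choose quasi-isomorphisms $\cB\leftarrow\cB_1\to\cB_2$, where $\cB_2$ has length $k-1$, with ideal $J$. Choose a surjective semifree resolution $\cC_1\to\cC$ of left $\cB_1$-modules, lift $e$ to a cocycle, and put $\cC_2=\cB_2\otimes_{\cB_1}\cC_1$. We get quasi-isomorphisms
\[
\Delta(\cB,\cC,R)\longleftarrow\Delta(\cB_1,\cC_1,R)\longrightarrow\Delta(\cB_2,\cC_2,R).
\]
In the last algebra, $I=J\oplus\cC_2[-1]$ is a differential ideal with quotient in degree $0$, and $I^j\subset J^j\oplus J^{j-1}\cC_2[-1]$. Hence $I^{k+1}=0$ and $I^k\subset J^{k-1}\cC_2[-1]$. On this module $(b,z,u)$ acts on the left by the scalar by which $b$ acts on $J^{k-1}$, and on the right by $u\in R$.
\end{proof}

In the next statement the critical points need not satisfy any tameness condition, such as those in \cite{Co2,ST}.

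\begin{proposition}\label{prop:short}\leavevmode
\begin{enumerate}[1)]
\item If $Y$ is a simply connected finite complex with $\cl_RY\leq k$, then $C^*(Y;R)$ has a model of length $k$.
\item If $M$ is a closed connected manifold with $\crit M\leq k+2$, then $C^*(M\setminus\mathrm{pt};R)$ has a model of length $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) For $R\subset\Q$, apply Lemma~\ref{lem:glue} to the Mayer--Vietoris square of each cone attachment, and use $C^*(Y_R;R)\simeq C^*(Y;R)$. For a field, the adjunction of $W_{(i)}$ is a pushout along the inclusion of $(\LL(s^{-1}W_{(i)}),0)$ in an acyclic free Lie algebra. The Chevalley--Eilenberg cochains of a free Lie algebra compute the dual of the suspended homology of its generators, so they turn this pushout into a homotopy cartesian square. The cochains of the last stage are a model of $C^*(Y;R)$ \cite{FHT}. So the lemma applies again.

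2) For a compact set $K\subset M$, let $\check C^*(K)$ be the direct limit of the algebras $C^*(O;R)$ over the open neighbourhoods $O$ of $K$. It computes \v Cech cohomology. It is a model of $C^*(K;R)$ when $K$ is a submanifold with boundary. Passing to the limit in the Mayer--Vietoris squares of open sets, we get a homotopy cartesian square for any two compact sets.

Let $f$ have at most $k+2$ critical points. By adding small bump functions, constant near these points, we make the critical values distinct. Put $M^t=\{f\leq t\}$ and let $\psi_s$ be the descending gradient flow. Let $t_0<t_1$ be regular values with just one critical point $z$ between them. Let $K$ be the set of points of $f^{-1}[t_0,t_1]$ whose ascending orbit stays in $M^{t_1}$. It is compact, and these orbits converge to $z$. The convergence is uniform, by Dini's theorem and because $K\cap f^{-1}(f(z))=\{z\}$. Hence $K$ is contractible.

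The compact sets $M^{t_0}\cup\psi_s(M^{t_1})$, $s\geq0$, decrease to $M^{t_0}\cup K$. The flow shows that their inclusions in $M^{t_1}$ are homotopy equivalences. By continuity of \v Cech cohomology, $\check C^*(M^{t_1})\to\check C^*(M^{t_0}\cup K)$ is a quasi-isomorphism.

So a sublevel set containing only the minimum has the model $R$, and by Lemma~\ref{lem:glue} each further critical point adds at most one to the length. A sublevel set containing all the critical points but the maximum is a deformation retract of $M\setminus\mathrm{pt}$.
\end{proof}

Now let $Y$ be a finite complex with one $0$-cell, no $1$-cell and zero cellular differential. Its \emph{Adams--Hilton model} \cite{AH} is a dga $E_Y=(\T(V),d)$ with a quasi-isomorphism to $C_*(\Omega Y;R)$. It has one letter of degree $j-1$ for each cell of dimension $j>0$. The differential of a letter may be taken to be any cycle representing the Hurewicz image of the adjoint of the attaching class. The model is \emph{minimal}, which means that $d$ has no linear part, and subcomplexes correspond to subalgebras. The Hurewicz map turns Whitehead products into graded commutators, up to a sign depending only on the degrees.

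\begin{proposition}\label{prop:remove}
Let $c$, $c'$ be two letters of $E_Y$, each the only letter of its degree. Suppose that each of their dual cohomology classes is a product of $k$ classes of positive degree. Let $V^-$ be the span of the other letters. If $C^*(Y;R)$ has a model of length $k$, then there is a morphism of dga's
\[
\Phi\colon(\T(V^-),d^-)\longrightarrow E_Y,
\]
for some differential $d^-$, such that $\Phi(g)-g$ is decomposable for every letter $g\neq c,c'$.
\end{proposition}

\begin{proof}
Let $\cA$ be a model of length $k$. The two classes are represented by cocycles $\zeta,\zeta'\in J^k$, so $I=R\zeta\oplus R\zeta'$ is a differential ideal. It injects into $H(\cA)$. Hence $H(\cA/I)$ is obtained from $H^*(Y;R)$ by deleting two degrees.

We use the transfer theorem \cite{Ka,Mk}: if the complex underlying an associative algebra deformation retracts onto its cohomology, then the cohomology has an $A_\infty$-structure with zero differential, joined to the algebra by $A_\infty$-morphisms in both directions which induce the identity in cohomology. As $R$ is principal, this applies to any algebra with free cohomology, after a functorial replacement by a quasi-isomorphic, degreewise free one. Thus a morphism of augmented dga's with free cohomology induces an $A_\infty$-morphism of reduced cohomologies, whose linear part is the induced map. It is invertible in the case of a quasi-isomorphism.

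Here the reduced cohomologies are finitely generated and lie in degrees $\geq2$, so the duals of their bar constructions are minimal tensor algebras. For $C^*(Y;R)$, and hence for $\cA$, this algebra is quasi-isomorphic to $C_*(\Omega Y;R)$ by Adams' cobar theorem \cite{Ad}. By minimality it is isomorphic to $E_Y$. The projection $\cA\to\cA/I$ therefore gives a morphism from a minimal tensor algebra to $E_Y$, whose linear part is an isomorphism onto $V^-$. We use this isomorphism to name the letters of the source.
\end{proof}

\section{A bilinear family of cell attachments}\label{sec:pairing}

\begin{quote}
We give an integral and bilinear form of the attaching class of \cite{Du,PT}. It can be computed from a null-homotopy of either of its two arguments.
\end{quote}

{\sc Construction:} Let $(A,P)$ and $(A',P')$ be pairs of simply connected complexes. Set
\[
B=(A\vee A')\cup_{P\vee P'}(P\times P').
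\]
The projections of $P\times P'$ extend to retractions $B\to A$ and $B\to A'$, collapsing $A'$ and $A$ respectively. The boundary map $\partial$ of the pair $(P\times P',P\vee P')$ is injective on homotopy groups. For $\beta\in\pi_mP$ and $\beta'\in\pi_{m'}P'$, we let $\gamma(\beta,\beta')$ be the unique relative class whose boundary is the Whitehead product $[\beta,\beta']$.

We also need relative Whitehead products \cite{BM}. Let $\xi\in\pi_{m+1}(Y,Y_0)$ and $\beta'\in\pi_{m'}Y_0$. Exactly one element of $\pi_{m+m'}(D^{m+1}\vee S^{m'},S^m\vee S^{m'})$ has the universal Whitehead product as its boundary. Its image in $\pi_{m+m'}(Y,Y_0)$ is denoted by $[\xi,\beta']$. We define $[\beta,\xi']$ in the same way. These products are natural and biadditive. They satisfy $[\xi,\partial\xi']=[\partial\xi,\xi']$, because $\partial$ is injective for the pair $(D^{m+1}\vee D^{m'+1},S^m\vee S^{m'})$.

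Suppose now that $\beta$ vanishes in $A$ and that $\beta'$ vanishes in $A'$. Write $\beta=\partial\xi$ and $\beta'=\partial\xi'$, with $\xi\in\pi_{m+1}(A,P)$ and $\xi'\in\pi_{m'+1}(A',P')$. The class
\begin{equation}\label{eq:rel}
\gamma(\beta,\beta')-[\xi,\beta']=\gamma(\beta,\beta')-[\beta,\xi']\ \in\pi_{m+m'}(B,P\vee P')
\end{equation}
has zero boundary. Its two expressions show that it depends neither on $\xi$ nor on $\xi'$.

\begin{proposition}\label{prop:pairing}\leavevmode
\begin{enumerate}[1)]
\item The class \eqref{eq:rel} has a unique lift $\langle\beta,\beta'\rangle\in\pi_{m+m'}B$ which is killed by the two retractions. This lift is biadditive, and natural in the two pairs.
\item Let $P\subset A_1\subset A$, and suppose that $\beta=\partial\xi$ with $\xi\in\pi_{m+1}(A_1,P)$. Then $\langle\beta,\beta'\rangle$ comes from an element of $\pi_{m+m'}(A_1\cup(P\times P'))$ with relative class $\gamma(\beta,\beta')-[\xi,\beta']$. The symmetric statement holds for $\beta'$.
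\end{enumerate}
\end{proposition}

\begin{proof}
Two lifts differ by the image of an element of $\pi_*(P\vee P')$. Since $P\times P'\subset B$, this image has the form $\alpha+\alpha'$, where $\alpha$ comes from $P$ and $\alpha'$ from $P'$. It vanishes if both retractions kill it. This proves uniqueness.

By naturality, the first retraction sends \eqref{eq:rel} to zero in $\pi_*(A,P)$. It therefore sends any lift to a class coming from $P$, which we may subtract. Doing the same for $A'$ proves existence. Biadditivity and naturality follow from uniqueness.

For 2), lift the relative class in the smaller space, and correct the lift by an element of $\pi_*(P\vee P')$.
\end{proof}

\section{Construction of the complex $X_\cS$ for $k\geq3$}\label{sec:construction}

\begin{quote}
We specialize the previous construction, with one cell for each unknown and one for each equation. A solution of the equations allows us to shorten the cell decomposition. From now on $k$ and $\cS$ are fixed, and we write $X$ for $X_\cS$.
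\end{quote}

By naming intermediate products, we may assume that the equations have degree at most two in unknowns $x_1,\dots,x_r$. We add unknowns $y_1,\dots,y_r$ and the equations $x_i=y_i$. Without any change in its solvability over any ring, the system becomes
\begin{equation}\label{eq:system}
F_t(x,y)=\sum_{i,j=0}^rF^t_{ij}\,x_iy_j=0,\qquad x_0=y_0=1,
\end{equation}
where $t$ runs over a finite set and $F^t_{ij}\in\Z$. Put
\[
\ell=48k^2,\qquad\ell'=\ell+12k,\qquad m=(k+1)\ell-1,\qquad m'=(k+1)\ell'-1.
\]

Let $U$ be the complement of the top cell in $(S^\ell)^k$, and let $\omega\in\pi_{k\ell-1}U$ be the attaching class of that cell. Let $P$ be the wedge of odd-dimensional spheres
\[
a\colon S^{\ell+1}\to P,\qquad b_0,\dots,b_r\colon S^{\ell-1}\to P,\qquad q\colon S^{(k-1)\ell+1}\to P,
\]
and set $\beta_i=[a,[b_i,q]]\in\pi_mP$. We attach a cell $c$ of dimension $k\ell$ to get
\[
A_0=\big((U\times S^{\ell+1})\cup_{S^{\ell+1}}P\big)\cup_{\omega+[b_0,q]}c .
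\]
In $A_0$ we have $\beta_0=-[a,\omega]=0$, because $A_0$ contains $U\times S^{\ell+1}$. We obtain $A$ from $A_0$ by attaching cells $w_1,\dots,w_r$ along $\beta_1,\dots,\beta_r$. All the classes $\beta_0,\dots,\beta_r$ vanish in $A$.

Construct $(A',P')$ in the same way with $\ell'$ in place of $\ell$, and form $B$ as in Section~\ref{sec:pairing}. For spheres $g$ of $P$ and $g'$ of $P'$, we denote their product cell by $s(g,g')$. Finally, $X$ is obtained from $B$ by attaching, for each equation, a cell $v_t$ along
\[
\sigma_t=\sum_{i,j=0}^rF^t_{ij}\,\langle\beta_i,\beta'_j\rangle\in\pi_{m+m'}B .
\]

The complex $X$ has dimension $m+m'+1$. Its cellular differential is zero, since this holds for $B$ and $\dim B<m+m'$. Collapsing $P$ and projecting $U\times S^{\ell+1}$ onto $U$ defines a map $A_0\to(S^\ell)^k$ of degree one on $c$. So \emph{the class dual to $c$ is a product of $k$ integral classes}, and the same holds for $c'$.

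We say that a complex $Y$ has \emph{$k$ stages} if it is filtered as $*=Y_0\subset\dots\subset Y_k=Y$, where $Y_i$ is obtained from $Y_{i-1}$ by attaching the cone on a wedge of spheres. The complex $B$ has $k$ stages. We put a product of $i$ spherical cells in stage $i$, the cells $w_i,w'_j$ in stage $2$, and $c,c'$ in stage $k$. In particular, $\cl_RX\leq k+1$.

\begin{proposition}\label{prop:upper}\leavevmode
\begin{enumerate}[1)]
\item The wedge $X\vee S^{m+1}$ is homotopy equivalent to a complex $Y$ with $k$ stages.
\item If $\cS$ has a solution in $R$, then $\cl_RX\leq k$. If it has a solution in $\Z$, then $X$ is homotopy equivalent to a complex $Y$ with $k$ stages.
\end{enumerate}
In both complexes $Y$, the cells $v_t$ lie in stage $3$. The images of their attaching classes in $\pi_*(Y_2,Y_1)$ are combinations of the $\gamma(\beta_i,\beta'_j)$ and of relative Whitehead products of a cell of stage $2$ with an element of $\pi_*Y_1$.
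\end{proposition}

\begin{proof}
1) Attach to $X$ a cell $w_0$ along $\beta_0$, and put it in stage $2$. As $\beta_0$ vanishes in $X$, the result is homotopy equivalent to $X\vee S^{m+1}$. Every $\beta_i$ now bounds a cell of stage $2$, and we apply Proposition~\ref{prop:pairing}.

2) Let $(x,y)$ be an integer solution. Put $\tilde\beta_i=\beta_i-x_i\beta_0$ and $\tilde\beta'_j=\beta'_j-y_j\beta'_0$, so that $\tilde\beta_0=0$ and $\tilde\beta'_0=0$. The classes $\beta_i$ and $\tilde\beta_i$ are equal in $A_0$. We may therefore replace $w_i$ by a cell $\tilde w_i$ attached to $P$ along $\tilde\beta_i$, without changing the homotopy type of $A$ relative to $A_0$. We do the same in $A'$. The new cells are still in stage $2$. By biadditivity,
\[
\sigma_t=\sum_{i,j}F^t_{ij}\big(\langle\tilde\beta_i,\beta'_j\rangle+x_i\langle\beta_0,\tilde\beta'_j\rangle\big)+F_t(x,y)\,\langle\beta_0,\beta'_0\rangle .
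\]
The last term vanishes. In each of the other nonzero terms, one argument bounds a cell of stage $2$, and Proposition~\ref{prop:pairing} applies. For $R\subset\Q$ the proof is the same, with all spaces localized.

Let $R$ be a field. In the cellular Quillen model, choose $\xi_0$ in the model of $A_0$ with $\partial\xi_0=\beta_0$, and put $\xi_i=w_i$ for $i\geq1$. By \eqref{eq:rel}, we may take
\[
\partial v_t=\sum_{i,j}F^t_{ij}(\gamma_{ij}-[\xi_i,\beta'_j]),
\]
with $\gamma_{ij}$ in the model of $P\times P'$. Put $\tilde w_i=\xi_i-x_i\xi_0$, define $\tilde w'_j$ likewise, and use these elements as new generators for $i,j\geq1$. Since $F_t(x,y)=0$,
\[
\sum_{i,j}F^t_{ij}[\xi_i,\beta'_j]=\sum_{i,j}F^t_{ij}\big([\tilde w_i,\beta'_j]+x_i[\xi_0,\partial\tilde w'_j]\big).
\]
Adding multiples of the $[\xi_0,\tilde w'_j]$ to $v_t$ replaces each $[\xi_0,\partial\tilde w'_j]$ by $\pm[\beta_0,\tilde w'_j]$. The new generator $v_t$ can be placed in $W_{(3)}$.
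\end{proof}

\section{Non-existence of short models for unsolvable systems}\label{sec:lower}

\begin{quote}
We show that the coefficients of a morphism $\Phi$ as in Proposition~\ref{prop:remove} contain a solution of $\cS$. For the application to manifolds, we allow extra cells of high dimension.
\end{quote}

\begin{proposition}\label{prop:lower}
Let $Y$ be a finite complex with zero cellular differential, obtained from $X$ by attaching cells of dimension greater than $\dim X$. If $C^*(Y;R)$ has a model of length $k$, then $\cS$ has a solution in $R$.
\end{proposition}

\begin{proof}
We give the letters of $E_Y$ the names of the cells, and write $E=E_B$. The letters of $P$ and $P'$ are cycles of even degree. Let $\bar\beta_i$ be the commutator $[a,[b_i,q]]\in E_P$. After changing signs of letters, we have
\[
dc=b_0q-qb_0+\bar\omega,\qquad dw_i=\bar\beta_i,\qquad ds(g,g')=gg'-g'g,
\]
where $\bar\omega\in E_U$. Similar formulas hold in $E_{A'}$.

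\medskip
$\bullet$ \emph{Step 1: weights.} Each letter of $E$ has a \emph{weight} $(i,i')$, listed in Remark~\ref{rem:recap}, such that $1\leq i+i'\leq2k$ and its degree differs from $i\ell+i'\ell'$ by at most $2(i+i')$. The weight of a word is the sum of the weights of its letters.

A word with the same degree as a letter has the same weight. Indeed, if its weight is $(j,j')$, then $(j+j')(\ell-2)\leq2k(\ell'+2)$, so $j+j'\leq3k$. Hence
\[
12k\,\big|4k(j-i)+(4k+1)(j'-i')\big|=\big|(j-i)\ell+(j'-i')\ell'\big|\leq10k .
\]
The left-hand side must vanish. So $4k$ divides $j'-i'$, and $(j,j')=(i,i')$.

The letters of weight $(k,0)$ other than $c$ have degree $k\ell$, whereas $|c|=k\ell-1$. Thus $c$, and likewise $c'$, is the only letter of its degree. Proposition~\ref{prop:remove} provides a morphism $\Phi$.

Call a letter of $E$ \emph{ordinary} if it is none of $c,c',w_i,w'_j$. Its weight is at most $(k,0)$, $(0,k)$ or $(k-1,k-1)$. A decomposable word of such a weight contains only ordinary letters. So $\Phi$ sends each ordinary letter to a polynomial in ordinary letters. Also $\Phi(w_i)\in E_A$, since it has weight $(k+1,0)$.

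Let $E_A^-\subset E_A$ be the subalgebra generated by the ordinary letters of $A$ and the $\Phi(w_i)$. Define $E_{A'}^-$ likewise. Let $E^-\subset E$ be generated by $E^-_A$, $E^-_{A'}$ and the $s(g,g')$. Then $E^-$ contains $\Phi(g)$ for every letter $g\neq c,c'$ of $E$. For degree reasons, $d^-v_t$ involves only these letters, and $\Phi(v_t)-v_t\in E$. Therefore
\begin{equation}\label{eq:homologous}
dv_t\ \text{ is homologous in $E$ to the cycle }\ \Phi(d^-v_t)\in E^- .
\end{equation}

\medskip
$\bullet$ \emph{Step 2: the candidate solution.} Put $x_0=1$. For $i\geq1$, let $-x_i\in R$ be the coefficient of the word $ac$ in $\Phi(w_i)$. Let $\varphi\colon E_A\to R$ be the linear form which sends $ab_iq$ to $x_i$, for $0\leq i\leq r$, and all other words to $0$. Then $\varphi(\bar\beta_i)=x_i$.

Every subword of $ab_iq$ made of two or more consecutive letters contains $b_i$. The only letters of $A$ whose differential involves some $b_i$ are $c$ and the $w_i$. Hence $\varphi d$ sends $ac$ to $1$, $w_i$ to $x_i$, and all other words to $0$. In particular $\varphi d\,\Phi(w_i)=0$. In the degree of $w_i$, the algebra $E_A^-$ is spanned by the $\Phi(w_i)$ and by words in ordinary letters. We conclude that
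\begin{enumerate}[(i)]
\item $\varphi d$ vanishes on $E^-_A$;
\item $\varphi d$ vanishes on the words which end with a letter of $P$.
\end{enumerate}
Define $y_j$ and $\varphi'\colon E_{A'}\to R$ in the same way.

\medskip
$\bullet$ \emph{Step 3: a linear form on $E$.} Let $\rho\colon E\to E_A\otimes E_{A'}$ be the morphism of dga's which sends $E_A$ and $E_{A'}$ identically to the two factors and kills the $s(g,g')$. Define a linear map $h\colon E\to E_A\otimes E_{A'}$ on words by
\[
h(z)=\begin{cases}\rho(z)&\text{if $z$ ends with a letter of $A'$,}\\0&\text{otherwise.}\end{cases}
\]
Set $\tau=hd-dh$ and $\Lambda=(\varphi\otimes\varphi')\circ\tau$. If a word $z$ ends with a letter of $A$, then so do all the words of $dz$, and the same holds for $A'$. In these two cases $\tau(z)=0$. In the remaining case,
\[
\tau\big(z\,s(g,g')\big)=(-1)^{|z|}h(zgg'-zg'g)=(-1)^{|z|}\rho(z)\,(g\otimes g').
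\]
By (ii), this gives $(\varphi\otimes\varphi')d\tau=0$. Since $\tau d=-d\tau$, \emph{the form $\Lambda$ vanishes on boundaries.}

The algebra $E^-$ is spanned by $1$ and by products whose factors are letters $s(g,g')$ or elements of positive degree of $E_A^-$ or $E_{A'}^-$. On such a product, $h$ is equal to $\rho$ or to $0$, according to the last factor. Hence $h(E^-)\subset E_A^-\otimes E^-_{A'}$. For a cycle $z\in E^-$, property (i) now gives $\Lambda(z)=-(\varphi\otimes\varphi')dh(z)=0$. From \eqref{eq:homologous} we deduce
\begin{equation}\label{eq:zero}
\Lambda(dv_t)=0 .
\end{equation}

\medskip
$\bullet$ \emph{Step 4: evaluation.} The form $\Lambda$ vanishes on boundaries and on $E_{A\vee A'}$. It therefore defines a form on $H_*(\Omega B,\Omega(A\vee A');R)$. By \eqref{eq:rel}, the classes $\langle\beta_i,\beta'_j\rangle$ and $\gamma(\beta_i,\beta'_j)$ have the same image in $\pi_*(B,A\vee A')$.

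Since $E_{P\vee P'}$ has zero differential, the relative Hurewicz image of $\gamma(\beta_i,\beta'_j)$ is represented by an element $\bar\gamma\in E_{P\times P'}$ with
\[
d\bar\gamma=\pm(\bar\beta_i\bar\beta'_j-\bar\beta'_j\bar\beta_i).
\]
The sign does not depend on $i$ and $j$. The element $h(\bar\gamma)$ lies in $E_P\otimes E_{P'}$, so it is a cycle. Thus $\tau(\bar\gamma)=h(d\bar\gamma)=\pm\bar\beta_i\otimes\bar\beta'_j$, and $\Lambda(\bar\gamma)=\pm x_iy_j$. Summing, we get $\Lambda(dv_t)=\pm F_t(x,y)$. By \eqref{eq:zero}, $(x,y)$ is a solution of \eqref{eq:system}.
\end{proof}

\section{Determination of the cone-length of $X_\cS$}\label{sec:cl}

\begin{quote}
We combine the two bounds, and derive the parts of Corollary~\ref{cor} which concern cone-length.
\end{quote}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
The class dual to $c$ is a nonzero product of $k$ classes over every $R$. So $\cat X$, $\cat X_\Q$ and $\cl_RX$ are at least $k$. By Proposition~\ref{prop:upper}, $X$ is a retract of a complex with $k$ stages, and hence $\cat X=\cat X_\Q=k$. We saw that $\cl_RX\leq k+1$. If $\cS$ has a solution in $R$, then $\cl_RX=k$ by Proposition~\ref{prop:upper}. The converse follows from Propositions~\ref{prop:short} and~\ref{prop:lower}.

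It remains to see that the construction is effective. For $r=1$, fix a finite simplicial model of $B$ and of its cellular subcomplexes, together with simplicial representatives of the four classes $\langle\beta_i,\beta'_j\rangle$. These data depend only on $k$. For general $r$, the complex $B$ is a union of $r^2$ copies of this one, glued along such subcomplexes. By naturality, every $\langle\beta_i,\beta'_j\rangle$ is one of the four classes in one of the copies. Integer combinations of given maps from spheres, and their mapping cones, can be triangulated by an algorithm; see \cite{CKMVW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, parts 2) to 5)]
No algorithm decides solvability over $\Z$ \cite{Ma}, which gives 2). For 3), take $R=\Q$. For 4), take the equation $x^2=2$ and the fields $\Q\subset\mathbb R$.

For 5), take $r=1$ and
\[
H=x_1y_0-x_0y_1,\qquad F=(2x_1-x_0)(3y_1-y_0),\qquad G=x_1(6y_1-y_0).
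\]
Let $X$ and $X'$ be associated with the systems $\{H,F\}$ and $\{H,G\}$. Only the second has an integer solution, so $\cl X=k+1$ and $\cl X'=k$.

Let $\varepsilon=\pm1$ and $\lambda\in\Z_{(p)}$. The substitution $b_1\mapsto\varepsilon b_1+\lambda b_0$ defines a self-equivalence of $(A_0,P)_{(p)}$. It sends $\beta_1$ to $\varepsilon\beta_1+\lambda\beta_0$, which equals $\varepsilon\beta_1$ in $(A_0)_{(p)}$. It therefore extends to a self-equivalence of $(A,P)_{(p)}$. Doing the same for $A'$, we get a self-equivalence of $B_{(p)}$. By Proposition~\ref{prop:pairing}, it acts on attaching classes by the substitution
\[
x_1\mapsto\varepsilon x_1+\lambda x_0,\qquad y_1\mapsto\varepsilon y_1+\lambda y_0 .
\]
For $p\neq3$, the choice $(\varepsilon,\lambda)=(1,1/3)$ sends $(H,F)$ to $(H,G+H)$. For $p=3$, the choice $(-1,1/2)$ sends $(H,F)$ to $(-H,G)$. Both pairs are bases of the lattice spanned by $H$ and $G$. Hence $X_{(p)}\simeq X'_{(p)}$.
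\end{proof}

\section{Functions with five critical points on $M_\cS$}\label{sec:crit}

\begin{quote}
The manifold $M_\cS$ is the boundary of a regular neighbourhood of $X_\cS$, for $k=3$. The lower bound on $\crit M_\cS$ is already available. For the upper bound, we fit the cells of a three-stage complex and their duals into three critical levels.
\end{quote}

We begin with a form of Takens' merging of critical points \cite{Ta}, and include a proof.

\begin{lemma}\label{lem:merge}
Let $f$ be a Morse function on a closed manifold $M$ of dimension $n\geq5$. Suppose that it has one critical point of index $0$, one of index $n$, and all other indices in $[2,n-2]$. Then $\crit M$ is at most the number of critical values of $f$.
\end{lemma}

\begin{proof}
The regular levels are connected. The regular part of an intermediate critical level is diffeomorphic to a regular level minus spheres of codimension at least two, so it is connected too. In a Morse chart, the critical level contains a line through the critical point. Hence the level contains a smooth compact arc through all its critical points. Let $\Gamma$ be the union of these arcs and of the two extrema. Let $\eta$ be the gradient of $f$.

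We claim that for each $z\notin\Gamma$ there is a smooth function $f_z$, locally constant near $\Gamma$, with $\eta f_z\geq0$ everywhere and $\eta f_z>0$ at $z$. Let $\chi$ denote a smooth nondecreasing function which is locally constant near the critical values. If $f(z)$ is a regular value, take $f_z=\chi\circ f$ with $\chi'(f(z))>0$.

Otherwise, say $f(z)=0$. Choose a flow box $O\times[-\delta,\delta]$ around $z$, disjoint from $\Gamma$, with second coordinate $f$, such that $0$ is the only critical value in $[-\delta,\delta]$. Let $\mu\geq0$ be a bump function on $O$ with $\mu(z)>0$. Let $\theta$ have compact support in $(-\delta,\delta)$, with $\theta'>0$ on $[-\delta/2,\delta/2]$. Choose $\chi$ with $\chi'(t)>0$ for $\delta/2\leq|t|\leq\delta$. Then $f_z=\chi\circ f+\varepsilon\mu\theta$ satisfies the claim for small $\varepsilon>0$.

Each arc is a straight segment in a suitable chart. So there is a map $\kappa\colon M\to M$ which collapses each arc to a point and restricts to a diffeomorphism $M\setminus\Gamma\to M\setminus\kappa(\Gamma)$. Each $f_z$ descends through $\kappa$ to a smooth function. Countably many of the sets $\{\eta f_z>0\}$ cover $M\setminus\Gamma$. Add the corresponding descended functions, with positive coefficients small enough for $C^\infty$ convergence. The sum has positive derivative along $\kappa_*\eta$ outside the finite set $\kappa(\Gamma)$.
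\end{proof}

Let $Y$ be a simply connected finite complex of dimension $d\geq2$. A \emph{thickening} of $Y$ will mean a compact, stably parallelizable manifold which is homotopy equivalent to $Y$ and has simply connected boundary. In each dimension $\nu\geq2d+2$ there is exactly one, up to diffeomorphism \cite{Wa}. It is a smooth regular neighbourhood $W$ of a simplicial model of $Y$ in $\mathbb R^\nu$, and the pair $(W,\partial W)$ is $(\nu-d-1)$-connected.

Suppose that $Y$ has three stages. Write $Y_2=Y_1\cup_\alpha CZ$, where $Z$ is a wedge of spheres. Put $G=Y_1\vee Z$, and define $g_\pm\colon G\to Y_1$ by $g_-=(\mathrm{id},*)$ and $g_+=(\mathrm{id},\alpha)$. Then $Y_2$ is the pushout of $g_+$ and of the inclusion $G\subset Y_1\vee CZ$. So it is the homotopy pushout of $g_+$ and $g_-$.

\begin{definition}
An element of $\pi_j(Y_2,Y_1)$ is \emph{linear} if it comes from $\pi_j(Y_1\vee CZ,G)$. An element of $\pi_jY_2$ is linear if its relative class is.
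\end{definition}

\begin{proposition}\label{prop:five}
Let $Y$ be a finite $d$-dimensional complex with three stages, whose cells other than the base point have dimension at least $4$. Suppose that the cells of stage $3$ have linear attaching classes. Let $W$ be its thickening of dimension $n+1$, where $n\geq2d+3$. Then $\partial W$ has a Morse function as in Lemma~\ref{lem:merge} with at most five critical values.
\end{proposition}

\begin{proof}
$\bullet$ \emph{A two-sided presentation of $Y$.} Let $\sigma\in\pi_jY_2$ be the attaching class of a cell of stage $3$. Lift its relative class to a map $(D^j,S^{j-1})\to(Y_1\vee CZ,G)$, with boundary $\theta\colon S^{j-1}\to G$. This map is a null-homotopy of $g_-\theta$. The map $g_+\theta$ is also null-homotopic, because $\sigma$ is an absolute class. The two null-homotopies glue to an element of $\pi_jY_2$ with the same relative class as $\sigma$. After changing the second by an element of $\pi_jY_1$, they glue to $\sigma$.

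Let $K$ be obtained from $G$ by attaching a $j$-cell along $\theta$, for each cell of stage $3$. The null-homotopies extend $g_\pm$ to $K$, and $Y$ is the homotopy pushout of
\[
Y_1\xleftarrow{\ g_-\ }K\xrightarrow{\ g_+\ }Y_1 .
\]

Let $\iota_-\colon Z\to G$ be the inclusion, and let $\iota_+=\iota_--\alpha$. Each $g_\pm\iota_\pm$ is null-homotopic, so $g_\pm$ extends to $K_\pm=K\cup_{\iota_\pm}CZ$. The inclusion $Y_1\to G\cup_{\iota_\pm}CZ$ is a homology equivalence with left inverse $g_\pm$. Hence $g_\pm$ is a homotopy equivalence on $G\cup_{\iota_\pm}CZ$, and the maps $\theta$ are null-homotopic there. It follows that
\[
K_\pm\simeq Y_1\vee Z',
\]
where $Z'$ is a wedge of spheres. By subtracting from these spheres their images under $g_\pm$, we may assume that $g_\pm$ collapses $Z'$.

\medskip
$\bullet$ \emph{Construction of the thickening.} Let $N$ be the $n$-dimensional thickening of $K$, with a stable framing, and let $\Sigma=\partial N$. By connectivity and general position, $\iota_-$ and $\iota_+$ are represented by two disjoint links of spheres in $\Sigma$. Below the middle dimension, handles can be attached along embedded spheres so that a stable framing extends \cite{KM}. We thus get stably framed thickenings
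\[
N_\pm=N\cup_\Sigma V_\pm
\]
of $K_\pm$, where $V_\pm$ is the trace of the surgery on the corresponding link.

Represent the spheres of $Y_1\vee Z'$ by disjoint embeddings in $N_\pm$. By the $h$-cobordism theorem, $N_\pm$ is the boundary connected sum of their tubular neighbourhoods, which are products of a sphere and a disc. Attach handles to $N_\pm\times[0,1]$ along the spheres of $Z'$ in $N_\pm\times1$, so that the stable framing extends. Call the result $W_\pm$. It is homotopy equivalent to $Y_1$, and the inclusion of $N=N\times0$ represents $g_\pm$.

The boundary of $W_\pm$ is $N_\pm\cup H_\pm$, where $H_\pm$ is obtained from $N_\pm$ by replacing each summand $S^j\times D^{n-j}$ coming from $Z'$ by $D^{j+1}\times S^{n-j-1}$. So $H_\pm$ is again a boundary connected sum of products of a sphere and a disc.

The manifold $W_-\cup_NW_+$, with corners smoothed, is homotopy equivalent to $Y$. It is stably parallelizable, since both framings extend that of $N$. Its boundary is
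\[
H_-\cup(V_-\cup_\Sigma V_+)\cup H_+ .
\]

\medskip
$\bullet$ \emph{The Morse function.} Each $H_\pm$ has a Morse function, constant on the boundary, with one extremum and one further critical level. Consider the cobordism $V_-\cup_\Sigma V_+$. The ascending spheres of the critical points of $V_-$ and the descending spheres of those of $V_+$ are the two links in $\Sigma$. As the links are disjoint, all these critical points can be put on one level \cite[Theorem 4.1 and 4.2]{Mi}. This gives at most five critical values in all. Apart from the two extrema, the indices lie in $[2,n-2]$. In particular the boundary is simply connected. So $W_-\cup_NW_+$ is a thickening of $Y$, and it is diffeomorphic to $W$.
\end{proof}

\begin{lemma}\label{lem:linear}
For $k=3$, the cells of stage $3$ of the complexes $Y$ of Proposition~\ref{prop:upper} have linear attaching classes.
\end{lemma}

\begin{proof}
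The cells of stage $2$ have dimension at least $2\ell$. So $g_+$ and the inclusion $G\subset Y_1\vee CZ$ are $(2\ell-1)$-connected. By homotopy excision, every element of $\pi_j(Y_2,Y_1)$ is linear for $j\leq4\ell-2=1726$. This covers the cells of stage $3$ other than the $v_t$, for which $j\leq3\ell'=1404$.

The linear relative classes form a subgroup which contains the cells of stage $2$. By naturality, it is stable under relative Whitehead products with $\pi_*Y_1$. By Proposition~\ref{prop:upper}, it remains to show that $\gamma(\beta_i,\beta'_j)$ is linear. The Jacobi identity expresses $[\beta_i,\beta'_j]$ as an integer combination of products
\[
[z_1,[z_2,[z_3,[z_4,[g,g']]]]],
\]
where $g$ is a sphere of $P$, $g'$ is a sphere of $P'$, and $z_1,\dots,z_4$ are spheres of $P\vee P'$. Replace $[g,g']$ by the class of the cell $s(g,g')$. We get an element of $\pi_*(P\times P',P\vee P')$ whose image is linear and whose boundary is $[\beta_i,\beta'_j]$. This element is $\gamma(\beta_i,\beta'_j)$, by uniqueness.
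\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B} and of Corollary~\ref{cor}, part 1)]
Take $k=3$. Then $X$ has dimension $d=3599$, and $n\geq2d+3$. Let $M=M_\cS$ be the boundary of a regular neighbourhood $W$ of $X$ in $\mathbb R^{n+1}$. It is obtained effectively from a triangulation of $X$, by a general position embedding and a second derived neighbourhood.

The pair $(W,M)$ is $(n-d)$-connected. So there is a map $X\to M\setminus\mathrm{pt}$ which is a homology isomorphism in degrees at most $d+1$. By Poincar\'e duality, $M$ has free homology. A minimal relative cell structure therefore makes $M\setminus\mathrm{pt}$ homotopy equivalent to a complex $Y$ as in Proposition~\ref{prop:lower}.

If $\crit M\leq5$, Propositions~\ref{prop:short} and~\ref{prop:lower}, with $R=\Z$, show that $\cS$ has an integer solution. Conversely, suppose that $\cS$ has an integer solution. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:linear}, $W$ is the thickening of a complex as in Proposition~\ref{prop:five}. Lemma~\ref{lem:merge} then gives $\crit M\leq5$.

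We now compute the category. The nonzero triple product dual to $c$ and Poincar\'e duality give $\cat M\geq4$. For every $\cS$, Proposition~\ref{prop:five} applies to the thickening of $X\vee S^{m+1}$, whose boundary is $M'=M\,\#\,(S^{m+1}\times S^{n-m-1})$. Hence
\[
M'\setminus\mathrm{pt}\simeq(M\setminus\mathrm{pt})\vee S^{m+1}\vee S^{n-m-1}
\]
has cone-length at most $3$. Its retract $M\setminus\mathrm{pt}$ has category at most $3$, so $\cat M=4$. By \eqref{eq:basic}, $\crit M\geq5$ in all cases. This proves the theorem, and the corollary follows from \cite{Ma}.
\end{proof}

\begin{remark}\label{rem:recap}
The table lists the cells of $X$, with the degree and weight of their letters. The degree is the dimension minus one. For the cells of $A'$, replace $\ell$ by $\ell'$ and exchange the two entries of the weight.
\[
\begin{array}{l|l|l}
\text{cell}&\text{degree}&\text{weight}\\\hline
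\text{product of $i$ spheres in $U$, }1\leq i<k&i\ell-1&(i,0)\\
\text{its product with }a&(i+1)\ell&(i+1,0)\\
a&\ell&(1,0)\\
b_0,\dots,b_r&\ell-2&(1,0)\\
q&(k-1)\ell&(k-1,0)\\
c,\text{ attached by }\omega+[b_0,q]&k\ell-1&(k,0)\\
w_i,\text{ attached by }\beta_i=[a,[b_i,q]]&(k+1)\ell-1&(k+1,0)\\
s(g,g'),\text{ attached by }[g,g']&|g|+|g'|+1&\text{sum of those of }g,\,g'\\
v_t,\text{ attached by }\sum F^t_{ij}\langle\beta_i,\beta'_j\rangle&m+m'&\text{not used}
\end{array}
\]
\end{remark}

\end{document}
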